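# On the number of zeros of complete hyperelliptic integrals of the first kind in degree five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a real polynomial of degree five. We study the integrals of the holomorphic forms $(\alpha+\beta x)\,dx/y$ over a continuous family of ovals of the genus two curves $y^2+P(x)=h$. Arnold asked whether such integrals form a Chebyshev system, and Gavrilov and Iliev showed that in general they do not. We prove that a non-trivial integral of this kind vanishes for at most four values of $h$, and for at most three if all critical points of $P$ are real. Both bounds are attained.

**Key-words:** Abelian integrals, infinitesimal Hilbert 16th problem, Chebyshev property, argument principle, curves of genus two

**2020 Mathematics Subject Classification:** 34C08, 34C07, 14K20

## 1. Introduction and statement of the main results

At first order, a polynomial perturbation of a planar Hamiltonian system creates limit cycles near the ovals on which an Abelian integral vanishes. The infinitesimal Hilbert 16th problem asks how many such ovals there can be. Varchenko [10] and Khovanskii [8] proved that their number is bounded in terms of the degrees, and Binyamini, Novikov and Yakovenko [3] gave an explicit bound. Exact answers are known mostly in genus one, beginning with the work of Petrov [9].

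In higher genus, the simplest integrals are those of holomorphic forms on the curves $y^2+P(x)=h$ with $\deg P=2g+1$. They form a space of dimension $g$, and Arnold [1] asked whether this space is Chebyshev, that is, whether its non-zero elements have at most $g-1$ zeros. Gavrilov and Iliev [5] answered negatively, with examples having $[3g/2]-1$ zeros. For $g=2$ they also singled out the *exceptional* families of ovals, for which the Chebyshev property does hold. Some families bounded by degenerate polycycles were treated by Wang, Wang and Xiao [11]. We determine the exact maximum for $g=2$, over all quintics and all their families of ovals.

A *family of ovals* consists of an open interval $\Sigma$ and two simple roots $x_-(h)<x_+(h)$ of $P(x)=h$, continuous in $h\in\Sigma$, with $P<h$ between them. The integral over the oval is, up to a constant factor,
$$
I(h)=\int_{x_-(h)}^{x_+(h)}\frac{(\alpha+\beta x)\,dx}{\sqrt{h-P(x)}},\qquad (\alpha,\beta)\in\mathbb R^2\setminus\{0\}. \tag{1}
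$$

**Theorem A.** *For every real polynomial $P$ of degree five and every family of ovals, the integral (1) has at most four distinct zeros in $\Sigma$. If all critical points of $P$ are real, it has at most three. Both bounds are attained.*

For $g=2$, the lower bound quoted from [5] is two. We know of no earlier sharp bound valid for all quintics, and of no earlier example with four zeros.

As in [9] and [5], we apply the argument principle in the complex $h$-plane, and as in [5] we control the boundary values through determinants of periods. Two obstacles appear for general families.

First, the determinants can vanish. We arrange the count so that a relevant determinant vanishes only if the curve is a double cover of an elliptic curve, and we show that this happens at most once on each interval where it matters.

Second, the integral can ramify at non-real critical values. We then cut the half-plane along a curve adapted to the integral. Contours adapted to the function were used, in a different way, by Gavrilov [4].

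Section 2 describes the periods along the real axis and reduces Theorem A to a statement on generic polynomials, Theorem B. Section 3 proves Theorem B. Section 4 contains the extremal examples. The sign conditions on which the count rests are proved in Section 5.

## 2. Periods along the real axis

After rescaling $x$, we assume that $P=-x^5+\cdots$. If $\beta=0$, then (1) has no zeros. We therefore take $\alpha+\beta x=x-c$ with $c\in\mathbb R$. The open upper half of the $h$-plane is denoted by $\mathbb H$.

### 2.1. Half-periods

For non-critical $h$, the curve $y^2=h-P(x)$ has genus two. It is branched over $\infty$ and the five roots of $P=h$. The *half-period* of a cycle $\gamma$ is
$$
\mathbf u=(u^{(0)},u^{(1)})=\frac12\Big(\oint_\gamma\frac{dx}{y},\ \oint_\gamma\frac{x\,dx}{y}\Big).
$$
It determines the homology class of $\gamma$. An arc between two branch points lifts to a cycle whose half-period is, up to sign, the integral along the arc. Bold letters denote such vectors, and we write
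$$
u=u^{(1)}-c\,u^{(0)},\qquad [\mathbf u,\mathbf v]=u^{(0)}v^{(1)}-u^{(1)}v^{(0)} .
$$

We call $P$ *generic* if it has four distinct critical values. We use two standard facts.

**(P1)** Let $\kappa$ be a critical point of a generic $P$, with vanishing cycle $\delta$. The half-period $\mathbf d$ of $\delta$ is holomorphic at $P(\kappa)$, where it is a non-zero multiple of $(1,\kappa)$. By the Picard–Lefschetz formula [2], the half-period of $\gamma$ equals
$$\pm\frac{\gamma\cdot\delta}{2\pi i}\,\mathbf d\,\log(h-P(\kappa))+\text{a holomorphic function}.$$
If $\gamma\ne0$ and $\gamma\cdot\delta=0$, its value at $P(\kappa)$ is non-zero. Indeed, $\gamma$ is then a multiple of $\delta$ or a non-zero cycle on the elliptic normalization of the singular curve.

**(P2)** If $\gamma\neq0$, then $u\sim C h^{-1/10}$ as $h\to\infty$, with $C\ne0$. Indeed, after rescaling, $C$ is a half-period of $x\,dx/y$ on $y^2=x^5+1$. The rotation of order five acts irreducibly on the first rational homology of this curve, and $x\,dx/y$ is an eigenform. So no non-zero cycle has zero period.

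### 2.2. Generic polynomials

Let $P$ be generic. In the open upper half of the $x$-plane, the set $\{\operatorname{Im}P=0\}$ consists of disjoint arcs on which $P$ is monotone. One arc leaves each real critical point, and by the maximum principle it goes to infinity. The arcs have four ends at infinity in total, in the directions $k\pi/5$, $k=1,\dots,4$. There are four possibilities.

* *Real type.* The critical points are $m_1<M_1<m_2<M_2$, where the $m_i$ are minima. Their arcs have $k=4,3,2,1$.
* *Left, middle or right type.* There are only two real critical points, a minimum $m$ and a maximum $M>m$. Their arcs cut the half-plane into three parts, and the type names the part that contains the third arc. The arcs from $m$ and $M$ have directions $(2,1)$, $(4,1)$ and $(4,3)$, respectively.

**Theorem B.** *Let $P$ be generic and fix a family of ovals. For all $c$ outside a countable set, the number of zeros of $I$ is at most one for the right type, three for the middle and real types, and four for the left type.*

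*Proof of Theorem A.* The zeros of $I$ are the solutions of $\bar x(h)=c$, where
$$\bar x(h)=\int_{x_-}^{x_+} \frac{x\,dx}{y}\Big/\int_{x_-}^{x_+} \frac{dx}{y}.$$
This function is analytic, and it is not constant by (P2).

Suppose that there are $N$ distinct solutions. Move $c$ slightly, in a direction in which at least half of the solutions that are local extrema of $\bar x$ split in two. Then $I$ has at least $N$ sign changes on a compact part of the family. They persist under small changes of $P$ and $c$. We may thus make $P$ generic, keeping its critical points real if they were, and apply Theorem B. Sharpness is shown in Section 4. ∎

From now on $P$ is generic. Let $h_0=P(m)$ and $h_1=P(M)$ be the lowest and highest real critical values; for the real type this defines $m$ and $M$. Put
$$E=(-\infty,h_0),\qquad E'=(h_1,\infty).$$
Let $\Sigma_0$ and $\Sigma_1$ be the maximal intervals of non-critical values that begin at $h_0$ and end at $h_1$, respectively. They coincide unless $P$ is of real type.

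We set $\varepsilon=1$ if the arc from $m$ has direction $4\pi/5$, and $\varepsilon=-1$ otherwise. We set $\varepsilon'=1$ if the arc from $M$ has direction $\pi/5$, and $\varepsilon'=-1$ otherwise.

### 2.3. Analytic continuation

Suppose that $P=h$ has exactly three real roots $e_1<e_2<e_3$, as it does on $\Sigma_0$ and $\Sigma_1$. Let $w$ be the root in the upper half-plane. Denote by $\mathbf a_0,\mathbf a_1,\mathbf a_2,\mathbf a_3$ the integrals of $(1,x)\,dx/|y|$ over $(-\infty,e_1)$, $(e_1,e_2)$, $(e_2,e_3)$, $(e_3,\infty)$, and put
$$
\mathbf S=\mathbf a_0+\mathbf a_2,\qquad \mathbf R=\mathbf a_1+\mathbf a_3,\qquad \mathbf T=\mathbf a_1-\mathbf a_3 .
$$
Integrate along the real axis, passing below $e_k$ and above the other two real roots. By Cauchy's theorem, the arcs from $e_1,e_2,e_3$ to $w$ in the upper half-plane have half-periods
$$
\pm\tfrac12(\mathbf T+i\mathbf S),\qquad \pm\tfrac12(\mathbf R-i\mathbf S),\qquad \pm\tfrac12\big(\mathbf R+i(\mathbf a_2-\mathbf a_0)\big). \tag{2}
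$$

We always pass a real critical value along a small semicircle in $\mathbb H$. For $h\in\mathbb H$ and real $x$, the principal root $\sqrt{h-P(x)}$ lies in the first quadrant. Its boundary value is $|y|$ where $P<h$, and $i|y|$ where $P>h$. Hence a sum of integrals over consecutive intervals, with weights $1$ and $-i$ respectively, continues to the corresponding sum when a pair of roots appears or disappears inside their union.

On $E$, the vectors $\mathbf a_1,\mathbf a_3$ continue analytically and stay real. On $E'$ the same is true of $\mathbf a_0,\mathbf a_2,\mathbf T$, because the logarithms in $\mathbf a_1$ and $\mathbf a_3$ cancel. On both rays there is a single real root $e$. Let $\boldsymbol\sigma$ and $\boldsymbol\rho$ be the integrals of $(1,x)\,dx/|y|$ over $(-\infty,e)$ and $(e,\infty)$. Then
$$
\mathbf S=\boldsymbol\sigma-i\mathbf a_1\ \text{ on }E,\qquad
\mathbf R=\boldsymbol\rho+i\mathbf a_2,\quad \mathbf a_1=\tfrac12(\boldsymbol\rho+\mathbf T+i\mathbf a_2)\ \text{ on }E'. \tag{3}
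$$
The formulas for $E'$ also hold after any critical value at which $e_2$ and $e_3$ merge, up to the next critical value.

**A non-real critical value.** If $P$ is not of real type, it has one critical value $h_+\in\mathbb H$. The region between the third arc and the real axis has two ends, so $P$ maps it with degree two onto a half-plane. This half-plane is $\mathbb H$ only for the middle type. Thus the cycle that vanishes at $h_+$ lies over an arc joining

* $e_2$ to $w$ in the upper half-plane, for the middle type;
* $e_1$ to $\bar w$ in the lower half-plane, for the left type;
* $e_3$ to $\bar w$ in the lower half-plane, for the right type.

For the right type, $I=a_1$ is therefore holomorphic in $\mathbb H$. For the middle type ($\varepsilon=1$) and the left type ($\varepsilon=-1$), the vanishing cycle gives the function
$$
j=\tfrac12(a_1+\varepsilon a_3-iS),
$$
which is holomorphic in $\mathbb H$. On $E$ it equals $\frac12(\varepsilon a_3-i\sigma)$.

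A clockwise turn around $h_+$ acts as a clockwise half twist about the vanishing arc. It carries $[e_1,e_2]$ to the arc from $e_1$ to $w$ in the upper half-plane (middle type), or to the arc from $\bar w$ to $e_2$ in the lower half-plane (left type). It changes $I$ by $\pm j$, and (2) fixes the sign. Since $j$ and $a_3$ are unchanged, the turn acts by
$$
I\mapsto I-j,\qquad iS\mapsto iS-j. \tag{4}
$$

**Five real roots.** Let $P$ be of real type with $\varepsilon'=1$, that is, $P(M_1)<P(M_2)$. Its critical values are $h_0<h_2<h_3<h_1$, with $h_3=P(M_1)$. On $K=(h_2,h_3)$, let $\mathbf b_0,\dots,\mathbf b_5$ be the integrals of $(1,x)\,dx/|y|$ over the six intervals cut out by the roots. Cauchy's theorem gives $\mathbf b_2=\mathbf b_0+\mathbf b_4$ and $\mathbf b_3=\mathbf b_1+\mathbf b_5$. The continuation rule yields
$$
\begin{aligned}
\Sigma_0\to K:&\quad a_3=b_5,\qquad (a_1,S)=\begin{cases}(b_1,\ 2b_2+ib_3),&\varepsilon=1,\\ (b_3,\ 2b_2+ib_1),&\varepsilon=-1;\end{cases}\\
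K\to\Sigma_1:&\quad b_2=S,\qquad b_1=\tfrac12(T+iS),\qquad b_3=\tfrac12(R+iS).
\end{aligned} \tag{5}
$$

### 2.4. Sign conditions

The coefficients in the next statement are real analytic functions of $h$ that do not depend on $c$. A star denotes a coefficient whose sign is irrelevant, and $\mu$ may differ from one formula to another. The proof is postponed to Section 5.

**Proposition 2.1.**

(a) *Where there are exactly three real roots,*
$$\mathbf a_1=\nu\,\mathbf a_3+\lambda\,\mathbf S,\qquad \mathbf R=\mu\,\mathbf a_0+*(\mathbf a_2-\mathbf a_0),$$
*with $|\nu|<1$ and $\lambda,\mu>0$. Moreover, $\nu\to0$ as $h\downarrow h_0$.*

(b) *After a critical value at which $e_2$ and $e_3$ merge, and up to the next one,*
$$\operatorname{Re}\mathbf a_1=\mu\,\mathbf a_0+*\,\mathbf a_2,\qquad \mathbf T=\mu\,\mathbf a_0+*\,\mathbf S,$$
*with $\mu>0$ in both formulas.*

(c) *On $E$ we have $\mathbf a_1=\nu\,\mathbf a_3+\lambda\boldsymbol\sigma$ with $\lambda>0$, and $2\nu$ is an integer at no more than one point. There is a number $h_E\le h_0$ such that:*

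* *if $\varepsilon=1$, then $-\frac12\le\nu\le0$ on $(-\infty,h_E)$ and $\nu>0$ on $(h_E,h_0)$;*
* *if $\varepsilon=-1$, then $h_E<h_0$, $\frac12<\nu<1$ on $(-\infty,h_E)$, and $0<\nu<\frac12$ on $(h_E,h_0)$.*

*Also, $|h|^{1/10}\sigma$ has a negative limit at $-\infty$.*

(c′) *On $E'$ we have $\mathbf a_2=\nu'\mathbf a_0+\lambda'\boldsymbol\rho$ with $\lambda'>0$. The function $\nu'$ has the properties listed for $\nu$ in* (c)*, with $\varepsilon'$ in place of $\varepsilon$, a point $h_{E'}\geq h_1$ in place of $h_E$, and the direction of $h$ reversed.*

(d) *On $K$ we have $\mathbf b_1+\mathbf b_3=\mu\,\mathbf b_5+*\,\mathbf b_2$. If $\varepsilon=-1$, then $\mu>0$. If $\varepsilon=1$, then $\mu<0$ near $h_2$, and $\mu$ vanishes at most once.*

We now fix $c$. We may assume that $x_-(h)<c<x_+(h)$ for some oval of the family, since otherwise $I$ has no zeros. Then $a_0<0$ at all levels above the family. If $\varepsilon'=1$, then $M$ is the rightmost real critical point and $c<M$. In that case $a_3>0$ and $b_5>0$ at levels below $h_1$.

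Only finitely many real combinations of half-periods occur below. By removing countably many values of $c$, we ensure that $c$ is not a critical point, that these combinations have only simple zeros, and that they do not vanish at any of the following points:

* the critical values;
* the points of $E$ and $E'$ where $2\nu$ or $2\nu'$ is an integer;
* the possible zero of $\mu$ in (d);
* the isolated points of $\Sigma_0$ where $3\nu=-\varepsilon$.

With this choice, none of the non-real boundary functions considered below vanishes.

## 3. Counting the zeros

### 3.1. The argument principle

Let $G$ be a holomorphic branch of one of our integrals on $\mathbb H$, possibly cut along a slit. Suppose that $G$ is real on a boundary interval $\Lambda$ and has no zeros on the rest of the boundary. By (P1), its *direction* $G/|G|$ extends continuously to the critical values.

The *walk* is the rest of the boundary. It goes from the right end of $\Lambda$ to $+\infty$, along a large semicircle, and from $-\infty$ to the left end of $\Lambda$, passing around the slit if there is one. If $G$ has $Z$ zeros in $\Lambda$, the argument principle gives
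$$
\pi Z\le \text{the increase of }\arg G\text{ along the walk}. \tag{6}
$$
By (P2), the large semicircle contributes $-\pi/10$.

**Lemma 3.1.** *Let $G$ be holomorphic in $\mathbb H$ and real on $(-\infty,h')$. Suppose that $(h',\infty)$ is divided into $k$ intervals by points where $G$ is finite and non-real, and that on each interval the direction of $G$ omits $1$ or omits $-1$. Then $G$ has at most $k$ zeros in $(-\infty,h')$.*

*Proof.* On each interval, the argument cannot cross the multiples of $\pi$ of one parity. Its increase from $h'$ to the end of the $l$-th interval is thus at most $(l+1)\pi$, with strict inequality if $l<k$. By (6), $\pi Z\le(k+1)\pi-\pi/10$. ∎

**Lemma 3.2.** *Let $\varepsilon'=1$. The following hold on $\Sigma_1\cup\{h_1\}\cup E'$.*

(i) *$T<0$ at the zeros of $S$.*

(ii) *The direction of $R+iS$ omits $-1$, and the direction of $3S+iR$ omits $-i$.*

(iii) *At points of $E'$ where $S>0$, we have $\rho>0$.*

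*Proof.* On $\Sigma_1$, Proposition 2.1(a) gives $T<0<R$ at the zeros of $S$. At $h_1$, the function $S$ is finite and non-zero, while $R\to+\infty$ because $c<M$. On $E'$, statement (i) follows from Proposition 2.1(b). By (3),
$$R+iS=\rho+i(a_0+2a_2),\qquad 3S+iR=3a_0+2a_2+i\rho.$$
For $k=1,2,3$ we have $ka_0+2a_2=(k+2\nu')a_0+2\lambda'\rho$, with $a_0<0$ and $\nu'\ge-\frac12$. This gives (ii) and (iii). ∎

### 3.2. A slit adapted to the integral

In this subsection $P$ is of left or middle type, so $\varepsilon'=1$.

**Lemma 3.3.** *The function $j$ has no zeros in the closed upper half-plane.*

*Proof.* We check that the direction of $\varepsilon j$ omits $-1$ on $\mathbb R$. On $E$ its real part is positive, and at $h_0$ the direction is $\pm i$. On $\Sigma_0$, at a zero of $S$, we have $2\varepsilon j=(1+\varepsilon\nu)a_3>0$. If $\varepsilon=-1$, Lemma 3.2(i) covers the rest of the axis. If $\varepsilon=1$, the direction at $h_1$ is $1$, and $\operatorname{Im}j=-a_0/2>0$ on $E'$.

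So the argument of $j$ increases by at most $2\pi-\pi/10$ along the boundary of $\mathbb H$. ∎

Let $G$ be $I$ or $iS$, continued from $\Sigma_0$ along the real axis, and put $n=G/j$. Cut $\mathbb H$ along an arc from $h_+$ to a real point $h_*$. By (4), there are two branches on the cut domain, with the following boundary values.

| | $h<h_*$ | $h>h_*$ |
|---|---|---|
| left branch | $G$ | $G-j$ |
| right branch | $G+j$ | $G$ |

Let $\Theta_L$ and $\Theta_R$ be the increases of their arguments around the slit.

**Lemma 3.4.** *The slit can be chosen with $h_*$ outside any given countable set, so that neither branch vanishes on it and:*

(i) *each of $\Theta_L$, $\Theta_R$ and $\Theta_L+\Theta_R$ is less than $2\pi$;*

(ii) *$\Theta_L<\pi$, unless $\operatorname{Im}n(h_*)\le0$ and $0<\operatorname{Re}n(h_*)<1$;*

(iii) *$\Theta_R<\pi$, unless $\operatorname{Im}n(h_*)\le0$ and $-1<\operatorname{Re}n(h_*)<0$.*

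*Proof.* By (4), (P1) and Lemma 3.3, the function $\Phi=e^{2\pi i n}$ is single-valued and holomorphic in $\mathbb H$, with a simple zero at $h_+$. It extends holomorphically across $\mathbb R\setminus\{h_0,h_1\}$.

At $h_0$, $h_1$ and $\infty$, the function $n$ has finite limits, with one exception. If $G=I$ and $\varepsilon=-1$, then $j$ is holomorphic at $h_1$ with $\operatorname{Re}j(h_1)=T(h_1)/2\ne0$, and $\operatorname{Re}n\to\pm\infty$ there.

Choose $\theta\in(0,1)$ different, modulo $1$, from the real parts of the finite limits. Require also that the open ray $e^{2\pi i\theta}\mathbb R_+$ contain no critical value of $\Phi$ and no image of a point of the given countable set. Lift this ray by $\Phi$, starting from $h_+$.

The lift is a simple curve on which $\operatorname{Re}n$ is constant. It stays away from $h_0$, $h_1$ and $\infty$. In the exceptional case, this is because it can enter a small half-disc around $h_1$ only through the semicircle, where a fixed local branch of $\operatorname{Re}n$ is bounded. So $\Phi$ is bounded on the lift, which must therefore reach the real axis. We stop it at its first real point $h_*$.

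Along this slit, $n$ descends a vertical line from $+i\infty$ to $n(h_*)$, and its real part is not an integer. Continue the arguments of $n-1$, $n$ and $n+1$ down this line from the common value $\pi/2$. The contributions of $j$ on the two sides of the slit cancel, so
$$\Theta_L=\arg(n-1)-\arg n,\qquad \Theta_R=\arg n-\arg(n+1)\qquad\text{at }h_* .$$
For $k=0,\pm1$, the argument of $n-k$ lies in $(-\frac\pi2,\frac\pi2)$ if $\operatorname{Re}n>k$, and in $(\frac\pi2,\frac{3\pi}2)$ if $\operatorname{Re}n<k$. All three statements follow. ∎

### 3.3. The zeros of the auxiliary integral $S$

The boundary values of the right branch of $I$ cross the real axis at the zeros of $\sigma$ and $S$. We therefore count the zeros of $S$ first.

Put $\chi=1$ if $c<m$, and $\chi=0$ otherwise. At $h_0$, both $\sigma$ and $S$ tend to $+\infty$ if $\chi=1$, and to $-\infty$ if $\chi=0$. Put $\eta=0$ if $\varepsilon=-1$ and $\sigma(h_E)<0$, and $\eta=1$ in all other cases. A zero is *upward* if the sign changes there from negative to positive.

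**Proposition 3.5.** *Let $\varepsilon'=1$. Then $S$ has at most $\chi+2\eta$ zeros in $\Sigma_0$. In particular, at most $\eta$ of them are upward.*

*Proof.* Along a walk, call the integer nearest to $\frac1\pi\arg$ the *index*. It is even where the real part is positive, and odd where the real part is negative. We use three rules.

* **(O)** If the direction is $i$ at every sign change of the real part, then an odd upper bound for the index persists.
* **(E)** If the direction is $-i$ at every such sign change, then an even upper bound persists.
* **(J)** Suppose that the real part has the same sign before and after the slit. Then the index increases across the slit by at most $2$, and it does not increase if the corresponding $\Theta$ is less than $\pi$.

For the left and middle types, take the slit of Lemma 3.4 for $G=iS$, with $h_*\ne h_E$ and $\operatorname{Re}S(h_*)\ne0$. Let $S_L$ and $S_R$ be the two branches divided by $i$. For the real type, let $S_L$ be the continuation of $S$ from $\Sigma_0$ to $\mathbb H$.

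*Step 1: the walk of $S_L$.* To the right of the slit or of $K$, and to the right of $h_0$, formulas (4) and (5) give
$$2S_L=3S+iR\quad(\varepsilon=1),\qquad 2S_L=3S+iT\quad(\varepsilon=-1).$$
By Lemma 3.2, rule (O) applies there if $\varepsilon=1$, and rule (E) if $\varepsilon=-1$. The same rules apply on $K$, by (5), because $b_2=0$ implies $b_1<0<b_3$. The real part does not change sign at $h_3$.

The large semicircle does not increase the index. On $E$, suppose that the slit does not end there. Then $S_L=\sigma-ia_1$, which equals $-i\nu a_3$ at the zeros of $\sigma$. If $\varepsilon=-1$, rule (E) applies to this function on all of $E$. If $\varepsilon=1$, rule (O) applies up to $h_E$, and rule (E) afterwards. Taking into account the parity of the index at $h_0$, we obtain:

> **(∗)** Suppose that just after $h_*>h_0$, or at $h_2$ for the real type, the index of $S_L$ is at most $2l+1$ (if $\varepsilon=1$) or at most $2l+2$ (if $\varepsilon=-1$). Then it is at most $2l+1+\chi$ on arrival at $h_0$.

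For the real type, choose the initial index in $\{0,1\}$ if $\varepsilon=1$, and in $\{1,2\}$ if $\varepsilon=-1$. By (6), $S$ has at most $\chi+1$ or $\chi$ zeros in $\Sigma_0$, respectively. This settles the real type.

*Step 2: the walk of $S_R$, when $h_*<h_1$.* Write $s=\sigma$ on $E$ and $s=S$ on $\Sigma_0$. To the left of $h_*$,
$$2S_R=\sigma-i(2a_1+\varepsilon a_3)\ \text{ on }E,\qquad 2S_R=S-i(a_1+\varepsilon a_3)\ \text{ on }\Sigma_0 .$$
The function $S_R$ is real near $+\infty$, and its limiting direction at $-\infty$ has negative real part. So we may start the walk with argument $\pi$, and the index at $-\infty$ is $1$.

At a zero of $s$, the value of $2S_R$ is $-i(2\nu+\varepsilon)a_3$ on $E$, and $-i(\nu+\varepsilon)a_3$ on $\Sigma_0$. If $\varepsilon=1$, rule (E) keeps the index at most $2$. If $\varepsilon=-1$, the index is at most $2$ up to $h_E$ and at most $1+\eta$ at $h_E$. By rule (O), it is at most $2\eta+1$ afterwards.

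On $E\cup\Sigma_0$ we have
$$2|j|^2\operatorname{Im}n=s\,(a_1+\varepsilon a_3)=s\big((\nu+\varepsilon)a_3+\lambda s\big).$$
Hence $\Theta_R<\pi$ whenever $\varepsilon s(h_*)>0$. The same conclusion holds if $\varepsilon=-1$, $h_*<h_E$ and $s(h_*)>0$. In that case $2a_1-a_3>0$, and so
$$4|j|^2\operatorname{Re}(n+1)=-(2a_1-a_3)a_3-\sigma^2<0 .$$
By rule (J), the index just after the slit has the following upper bounds.

| | $s(h_*)>0$ | $s(h_*)<0$ |
|---|---|---|
| $\varepsilon=1$ | $2$ | $3$ |
| $\varepsilon=-1$ | $2\eta+2$ | $2\eta+1$ |

*Step 3: conclusion.* There are three positions for $h_*$.

Let $h_*\in E$. After the slit, $S_R=\sigma-ia_1$. By the rules found for this function in Step 1, the index at $h_0$ is at most $2\eta+1+\chi$. The walk began with index $1$, so (6) gives the claim.

Let $h_*\in\Sigma_0$. Here $2|j|^2\operatorname{Re}n=-S^2<0$, so $\Theta_L<\pi$. Rule (J) and (∗) bound the number of zeros in $(h_0,h_*)$, and Step 2 bounds the number in $(h_*,\infty)$. The two bounds are:

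| | $S(h_*)>0$ | $S(h_*)<0$ |
|---|---|---|
| $\varepsilon=1$ | $\chi+1$ and $1$ | $\chi$ and $2$ |
| $\varepsilon=-1$ | $\chi-1$ and $2\eta+1$ | $\chi$ and $2\eta$ |

In every case their sum is $\chi+2\eta$.

Let $h_*\in E'$. We use only $S_L$, which is real on $(h_0,h_*)$. If $\varepsilon=-1$, the formulas for $j$ and $S_L$ are the same as on $\Sigma_0$, and there are at most $\chi$ zeros as above. If $\varepsilon=1$, then $2|j|^2\operatorname{Im}n=S\rho$, and there are two cases.

* If $S(h_*)>0$, then $\Theta_L<\pi$ by Lemma 3.2(iii). The index goes from $0$ to at most $1$ across the slit, and (∗) gives at most $\chi+1$ zeros.
* If $S(h_*)<0$, the index goes from $1$ to at most $3$, and (∗) gives at most $\chi+2$ zeros. ∎

### 3.4. Proof of Theorem B

**The family over $\Sigma_1$ when $\varepsilon'=1$.** This is the only family for the left and middle types. For the real type it is the family that surrounds both minima. Here $I=a_1$ on $\Sigma_1$. Let $Z$ be its number of zeros.

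For the left and middle types, take the slit of Lemma 3.4 for $G=I$, with $\operatorname{Re}S(h_*)\neq0$, and let $I_R$ be the right branch. For the real type, let $I_R$ be the continuation of $I$ to $\mathbb H$. To the left of $h_*$, or of $h_3$, we have
$$
I_R=\begin{cases}\frac12(2a_1+\varepsilon a_3-i\sigma)&\text{on }E,\\[2pt] \frac12(3a_1+\varepsilon a_3-iS)&\text{on }\Sigma_0,\\[2pt] b_1+b_3-ib_2&\text{on }K.\end{cases} \tag{7}
$$
Its direction at $h_0$ and $h_2$ is $\pm i$.

Let $W(h)$ be the signed number of times that the function (7) crosses the negative real half-axis on $(-\infty,h)$. A crossing counts $+1$ at an upward zero of $\sigma$, $S$ or $b_2$, and $-1$ at a downward one. We claim that
$$W\le1. \tag{8}$$

Let $\varepsilon=-1$. The crossings on $E$ are exactly the zeros of $\sigma$ in $(h_E,h_0)$. They alternate in sign, and their total is $\chi-\eta$. Any initial part of $\Sigma_0$ adds at most $\eta$, by Proposition 3.5. There are no crossings on $K$, by Proposition 2.1(d).

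Let $\varepsilon=1$. There are no crossings on $E$, and any initial part of $\Sigma_0$ contributes at most $1$. If $c>m_2$, then $b_2<0$ on $K$, and there are no crossings there. If $c<m_2$, then $b_2>0$ near $h_2$. By Proposition 2.1(d), the crossings are then the zeros of $b_2$ in an initial part of $K$. They alternate, starting with $-1$. This proves (8).

Suppose that $P$ is of real type or that $h_*<h_1$. Start the walk of $I_R$ at $h_1$ with argument $0$. On $E'$ the direction omits $1$, by (3) and Proposition 2.1(b). The argument at $-\infty$ is therefore less than $2\pi$. The limiting direction there has positive imaginary part, so the argument is at most its principal value. At the non-real points of (7), it follows that
$$\arg I_R\le\operatorname{Arg}I_R+2\pi W,\qquad \operatorname{Arg}\in(-\pi,\pi). \tag{9}$$
For the real type, let $h\uparrow h_3$. Then (6), (8) and (9) give $Z\le3$.

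For the left and middle types we distinguish three cases.

*Case $h_*\in E$.* By (9) and Lemma 3.4, $\pi Z<3\pi+2\pi W(h_*)$. Hence $Z\le4$. If $\varepsilon=1$, then $W(h_*)=0$ and $Z\le2$.

*Case $h_*\in\Sigma_0$.* To the right of $h_*$, the left branch $I-j$ equals $\frac12(T+iS)$ if $\varepsilon=1$, and $\frac12(R+iS)$ if $\varepsilon=-1$. By Lemma 3.2, its argument may be taken in $(0,2\pi)$ or in $(-\pi,\pi)$, respectively. Let $\theta_-$ be its value at $h_*$. After the large semicircle the argument is a multiple of $\pi$, so it is at most $\pi$ or $0$, respectively.

Put $\theta_+=\operatorname{Arg}(I+j)(h_*)$. Adding the inequalities (6) for the two branches, we get
$$
\pi Z\le\big(\Theta_L+\Theta_R+\theta_+-\theta_-\big)+2\pi W(h_*)+\tfrac{1+\varepsilon}{2}\,\pi .
$$
The bracket is a multiple of $2\pi$, because $\Theta_L+\Theta_R$ is an argument of $(I-j)/(I+j)$ at $h_*$.

* If $\varepsilon=-1$, the bracket is less than $4\pi$, hence at most $2\pi$. So $Z\le4$.
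* If $\varepsilon=1$, then $\theta_+<\theta_-$, because $I+j$ and $I-j$ have opposite imaginary parts. The bracket is at most $0$, and $Z\le3$.

*Case $h_*\in E'$.* Use the left branch, starting at $h_1$ with argument $0$. The argument is less than $2\pi$ before the slit, and less than $4\pi$ after it. By Lemma 3.2 it cannot then exceed $4\pi$ if $\varepsilon=1$, or $5\pi$ if $\varepsilon=-1$. Subtracting $\pi/10$ gives $Z\le3$ or $Z\le4$, respectively.

**The remaining families.** Each of them shrinks to a minimum of $P$. Its integral is holomorphic in $\mathbb H$ and real at all levels below the top of the family. So Lemma 3.1 applies.

* *Real type with $\varepsilon'=1$.* The integrals are $b_1$ and $b_3$. By (5) and Lemma 3.2, we may take $k=1$.
* *Right type, or real type with $\varepsilon'=-1$ and the family around $m_1$.* The integral is $a_1$. By Proposition 2.1(b), its direction omits $1$ on $E'$. Again $k=1$.
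* *Real type with $\varepsilon'=-1$ and the family around $m_2$.* Here $c>M_1=M$, and the family ends at $P(M_2)<h_1$. We show that $k\le3$.

  If $P(m_1)>P(M_2)$, the first interval is $(P(M_2),P(m_1))$, where Proposition 2.1(b) applies. On $\Sigma_1$, the integral is taken from $e_3$ to $w$ in the upper half-plane. By (2) and (3), $\pm2I$ equals $R+i(a_2-a_0)$ on $\Sigma_1$, and $\rho+i(2a_2-a_0)$ on $E'$.

  The direction of this function omits $1$ on $\Sigma_1$, by Proposition 2.1(a), and it equals $-1$ at $h_1$. On $E'$, where the imaginary part vanishes, we have $2\lambda'\rho=(1-2\nu')a_0$. So the direction omits $1$ up to $h_{E'}$, and it omits $-1$ afterwards. ∎

## 4. Examples

Both examples are perturbations of the quartic
$$
Q(x)=\tfrac14x^4-\tfrac32x^2-2x,\qquad Q'(x)=(x+1)^2(x-2).
$$
It has a minimum $Q(2)=-6$ and a degenerate critical point with $Q(-1)=\frac34$. Let $\bar x(h)$ be the mean defined in the proof of Theorem A, taken over the oval of $Q$ at level $h$. We need three properties.

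1. $\bar x\to2$ as $h\downarrow-6$, since the oval shrinks to the minimum.
2. $\bar x\to-1$ as $h\to\frac34$ from either side. Indeed, $\int dx/y\to\infty$, while $\int|x+1|\,dx/y$ stays bounded.
3. $\bar x\sim Ch^{-1/2}$ as $h\to\infty$, with $C>0$.

To prove the third, substitute $x=h^{1/4}v$. We obtain the level $1$ of the potential $v^4/4+pv^2+qv$, with $p=-\frac32h^{-1/2}$ and $q=-2h^{-3/4}$. The mean $\bar v$ is analytic in $(p,q)$ near the origin, and it vanishes when $q=0$. Put
$$F(t,q)=\int 2v\sqrt{t-v^4/4-qv}\,dv,$$
where the integral is taken between the two real roots. Then $F_t=\int v\,dv/y$, and $F_q(t,0)=-\int v^2dv/y$ is a negative multiple of $t^{1/4}$. Hence $\partial_q\bar v(0,0)<0$, which gives the claim.

### 4.1. Four zeros

By these properties, there are $c\in(0,1)$ and levels $-6<t_1<t_2<\frac34<t_3<t_4$ at which $\bar x-c$ has the signs $+,-,+,-$. Consider
$$P(x)=Q(x)-\tau x-\delta x^5 ,$$
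where we first take $\tau>0$ small and then $\delta>0$ small. The four signs persist.

The polynomial $P$ has only two real critical points: a minimum near $2$ and a maximum $M>2$. So the four ovals belong to one family. By (P1), $\bar x\to M>c$ at the upper end of this family. Thus $I$ changes sign four times.

### 4.2. Three zeros with real critical points

Keep $c$, $t_3$ and $t_4$, and choose $t_2\in(\frac34,t_3)$ with $\bar x(t_2)<0$. Take $P=Q+\tau x-\delta x^5$, with $\tau$ and $\delta$ chosen as before. Now all four critical points are real. The ovals at the levels $t_2,t_3,t_4$ belong to the family that surrounds both minima. At these levels and at the upper end of the family, $\bar x-c$ has the signs $-,+,-,+$. Thus $I$ has three zeros.

## 5. Technical lemmas and proof of Proposition 2.1

### 5.1. Vanishing determinants and elliptic covers

The following lemma is classical; see Haupt [6] and Kani [7]. We include its short proof. Recall that the non-zero homology classes modulo $2$ of a genus two curve correspond to the pairs of branch points. The class of the cycle over an arc is the pair of its endpoints. Addition is symmetric difference, with each set identified with its complement.

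**Lemma 5.1.** *Let $\gamma,\gamma'$ be linearly independent cycles whose half-periods have zero determinant. Then $|\gamma\cdot\gamma'|\ge2$. If equality holds, there is a Möbius involution that permutes the six branch points, fixes none of them, and preserves the pairs corresponding to $\gamma$ and $\gamma'$.*

*Proof.* Some holomorphic form $\omega\ne0$ has zero periods on $\gamma$ and $\gamma'$. Its period group has rank at most two and does not lie in a real line, so it is a lattice. Integration of $\omega$ gives a map $f$ of degree $d\ge2$ onto an elliptic curve. The map $f_*$ is surjective on first homology, and its kernel $L$ has rank two and contains $\gamma,\gamma'$.

The pull-back of the homology of the elliptic curve is the primitive lattice $L^\perp$. The intersection form on it is $d$ times a unimodular form. The same is true on $L$, because the full intersection form is unimodular. Hence $\gamma\cdot\gamma'$ is a non-zero multiple of $d$.

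If $|\gamma\cdot\gamma'|=2$, then $d=2$, and the deck involution acts as $-1$ on $L$. It commutes with the hyperelliptic involution, so it induces a Möbius involution that preserves both classes modulo $2$. This involution fixes no branch point, because the stabilizer of a point on the curve is cyclic. ∎

### 5.2. The locus of double covers is crossed in one direction

Consider an interval of real non-critical values, and let $e=e(h)$ be the largest real root. Write
$$
P(e)-P(e+z)=z^5+q_4z^4+q_3z^3+q_2z^2+q_1z,\qquad \Psi=q_2-q_4\sqrt{q_1},
$$
where $q_1=-P'(e)>0$. A Möbius involution that exchanges $e$ and $\infty$ has the form $(x-e)(x'-e)=k$. If it pairs the other four roots and $k>0$, then $q_1=k^2$ and $q_2=kq_4$. Hence $\Psi=0$.

**Lemma 5.2.** *At every zero of $\Psi$ we have $d\Psi/dh>0$. In particular, $\Psi$ has at most one zero in the interval.*

*Proof.* We have $dq_l/de=(l+1)q_{l+1}$, with $q_5=1$. Put $k=\sqrt{q_1}$. At a zero of $\Psi$,
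$$\frac{d\Psi}{de}=3q_3-q_4^2-5k,$$
and
$$-P'(e+z)=(2z^2+q_4z+k)^2+z^4+(3q_3-q_4^2-4k)z^2 .$$
Since $P$ has a real critical point different from $e$, the second identity forces $3q_3-q_4^2-4k<0$. So $d\Psi/de<0$. Finally, $de/dh=1/P'(e)<0$. ∎

### 5.3. Proof of Proposition 2.1

We abbreviate $[\mathbf a_k,\mathbf a_l]$ to $[kl]$. Suppose that $\mathbf u$ and $\mathbf v$ are integrals of $(1,x)\,dx/|y|$ over real intervals, the first to the left of the second. Then $[\mathbf u,\mathbf v]>0$, since it is the integral of $x'-x$ against a positive measure.

**(a)** The arcs from $e_2$ to $w$ and to $\bar w$, together with the two unbounded real intervals, give a symplectic basis up to signs. By (2) and Riemann's first bilinear relation, $[\mathbf S,\mathbf R]=\pm2[03]$. In the same way, the arcs from $e_1$ to $w$ and $\bar w$, together with $(e_2,e_3)$ and $(e_3,\infty)$, give $[\mathbf S,\mathbf T]=\pm2[23]$. The difference of these determinants is $2[03]+2[23]$. Therefore
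$$
[\mathbf S,\mathbf R]=2[03],\qquad[\mathbf S,\mathbf T]=-2[23],\qquad [12]+[03]=[01]+[23]. \tag{10}
$$

Now $\nu=[\mathbf S,\mathbf a_1]/[\mathbf S,\mathbf a_3]$ and $\lambda=[13]/[\mathbf S,\mathbf a_3]>0$. The first two identities in (10) give $|\nu|<1$. The third gives
$$\mu=\frac{[\mathbf R,\mathbf a_2-\mathbf a_0]}{[02]}=\frac{2[01]}{[02]}>0.$$
At $h_0$, the logarithmic part of $\mathbf S$ is a multiple of $\mathbf a_1$. So the numerator of $\nu$ is bounded, while its denominator tends to infinity.

**(b)** When $e_2$ and $e_3$ merge, the logarithmic parts of $\mathbf a_1$ and $\mathbf a_3$ are multiples of $\mathbf a_2$. Hence $[02]$, $[12]$ and $[23]$ are holomorphic at the critical value. Their double integrals show that they are positive there.

The corresponding pairs of cycles have intersection number $0$ or $\pm1$. By Lemma 5.1, the three determinants remain positive up to the next critical value. The two coefficients in the statement are $[12]/[02]$ and, by (10), $2[23]/[02]$.

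**(c)** Here
$$\nu=\frac{[\boldsymbol\sigma,\mathbf a_1]}{[\boldsymbol\sigma,\mathbf a_3]},\qquad\lambda=\frac{[13]}{[\boldsymbol\sigma,\mathbf a_3]},$$
and the denominator is positive. The determinant $[13]$ is positive at $h_0$, and hence on $E$ by Lemma 5.1. As in (a), $\nu\to0$ at $h_0$.

Let the roots be $e,z,\bar z,w,\bar w$, with $z$ and $w$ in the upper half-plane and $z$ on the arc from $m$. The cycle of $\mathbf a_1$ lies over an arc from $\bar z$ to $z$. This arc crosses $(-\infty,e)$ once and misses $(e,\infty)$. So its intersection numbers with the cycles of $i\boldsymbol\sigma$ and $\mathbf a_3$ are $\pm2$ and $0$.

By Cauchy's theorem, $\frac12(\mathbf a_3\mp i\boldsymbol\sigma)$ are the half-periods of disjoint arcs joining $z$ to $w$ and $\bar z$ to $\bar w$. In particular, the cycles of $\mathbf a_3$ and $i\boldsymbol\sigma$ have intersection number $0$.

Suppose that $2\nu(h)=l$ is an integer.

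* If $l$ is even, apply Lemma 5.1 to $\mathbf a_1-\frac l2\mathbf a_3$ and $i\boldsymbol\sigma$. Their intersection number is $\pm2$. The first class is $\{z,\bar z\}$ or $\{w,\bar w\}$, and the second is $\{e,\infty\}$. So the involution has $k=|z-e|^2>0$.
* If $l$ is odd, apply it to $\mathbf a_1-\frac12(l\mathbf a_3\pm i\boldsymbol\sigma)$. The intersection number is again $\pm2$, and the classes are $\{\bar z,w\}$ and $\{z,\bar w\}$. The involution exchanges $e$ and $\infty$, and $k=(\bar z-e)(w-e)$ equals its own conjugate. It is positive, because $z-e$ and $w-e$ lie in the upper half-plane.

In both cases $\Psi(h)=0$. By Lemma 5.2, this happens for at most one $h\in E$.

It remains to find the limit of $\nu$ at $-\infty$. Rescaling $x$ by $|h|^{1/5}$ does not change $\nu$, and the curve tends to $y^2=x^5-1$. Put $u_l=\int_0^1x^l(1-x^5)^{-1/2}dx$. Let $\varphi$ be the direction of the arc from $m$, which is $4\pi/5$ if $\varepsilon=1$ and $2\pi/5$ if $\varepsilon=-1$. Euler's beta integral, and integration along the radii to $e^{\pm i\varphi}$, give the rescaled limits
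$$
\boldsymbol\sigma=\sqrt5\,(u_0,-u_1),\qquad
\mathbf a_3=\Big(u_0\tan\frac\pi5,\ u_1\tan\frac{2\pi}5\Big),\qquad
\mathbf a_1=2\,(u_0\sin\varphi,\ u_1\sin2\varphi).
$$
Thus $|h|^{1/10}\sigma\to-\sqrt5\,u_1<0$, and
$$
\nu(-\infty)=\frac{2\sin\varphi+2\sin2\varphi}{\tan\frac\pi5+\tan\frac{2\pi}5}=\frac{\sqrt5-1-2\varepsilon}{4}.
$$
This number lies in $(-\frac12,0)$ if $\varepsilon=1$, and in $(\frac12,1)$ if $\varepsilon=-1$. Since $\nu\to0$ at $h_0$, and $\nu$ meets $\frac12\mathbb Z$ at most once, (c) follows.

**(c′)** Apply (c) to $-P(-x)$ at the level $-h$. This exchanges $E$ with $E'$, $\mathbf a_3$ with $\mathbf a_0$, $\mathbf a_1$ with $\mathbf a_2$, and $\boldsymbol\sigma$ with $\boldsymbol\rho$, up to a common change of sign in the second coordinate. It also exchanges $\varepsilon$ with $\varepsilon'$.

**(d)** The coefficient $\mu$ has the sign of $[\mathbf b_2,\mathbf b_1+\mathbf b_3]$. Let $e_1<\dots<e_5$ be the roots. The cycles of $i\mathbf b_2$ and $\mathbf b_1+\mathbf b_3-i\mathbf b_2$ have the classes $\{e_2,e_3\}$ and $\{e_1,e_4\}$. Their intersection number is at most $2$ in absolute value. If $\mu=0$, Lemma 5.1 therefore gives an involution that exchanges $e_5$ and $\infty$, with $k>0$. So $\Psi=0$, and this happens at most once.

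Let $h\downarrow h_2$. If $\varepsilon=1$, then $[\mathbf b_2,\mathbf b_3]$ stays bounded and $[\mathbf b_2,\mathbf b_1]\to-\infty$. If $\varepsilon=-1$, then $[\mathbf b_2,\mathbf b_1]$ stays bounded and $[\mathbf b_2,\mathbf b_3]\to+\infty$. This gives the sign of $\mu$ near $h_2$.

Finally, let $\varepsilon=-1$, so that $e_1=e_2$ at $h_2$. With $D_k=e_5-e_k$, we find
$$
\Psi(h_2)=D_1\big(D_1-\sqrt{D_3D_4}\big)\big(\sqrt{D_3}-\sqrt{D_4}\big)^2>0 .
$$
By Lemma 5.2, $\Psi$ stays positive on $K$. Hence $\mu$ does not vanish there. ∎
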